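\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\rp}{\mathbb R\mathbb P}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{que}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Sharp bounds for real rational curves in K3-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of real rational curves in a primitive polarization of a general real K3-surface
is at most the Yau--Zaslow number, and at least the absolute value of the signed count of
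Kharlamov and R\u asdeaconu. We show that the upper bound is attained in every genus.

The lower bound is never attained if the real locus contains both a sphere and a component of
genus at least two. We replace it with a stronger bound, which takes the individual components
into account. The new bound is sharp in every genus for 65 of the 66 topological types of the
real locus. For the remaining type, ten spheres, we prove sharpness in genus 3 and in every
even genus that occurs.
\end{abstract}

\maketitle

\section{Introduction}
A {\em real polarized K3-surface of genus $g\ge 2$} consists of a complex K3-surface $X$, an
anti-holomorphic involution $\sigma$ of $X$, and a primitive ample class $L\in H^2(X;\Z)$ such
that $L^2=2g-2$ and $\sigma^*L=-L$. The involution acts on the linear system $|L|\approx\pp^g$.
A curve from $|L|$ is {\em real} if it is invariant under $\sigma$. For any variety $Y$ with an
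anti-holomorphic involution, we write $\R Y$ for the fixed point set.

The surface $\R X$ is orientable and has one of 66 topological types, see \cite{Nik,DIK}.
Let $k$ be the number of its spherical components. At most one component has genus greater
than one. We write this genus as $h+1$, and put $h=0$ if there is no such component. Thus,
$\chi(\R X)=2k-2h$. The types are as follows.
\begin{itemize}
\item[(a)] A union of $k$ spheres, $0\le k\le 10$.
\item[(b)] A union of two tori.
\item[(c)] A union of $k$ spheres and a surface of genus $h+1$, where the pair of non-negative
integers $(k,h)$ does not exceed, coordinatewise, one of the pairs
$(1,9)$, $(2,6)$, $(5,5)$, $(6,2)$, $(9,1)$.
\end{itemize}

We say that $(X,L)$ is {\em general} if $\Pic X=\Z L$ and all rational curves in $|L|$ are
nodal. By a theorem of Chen \cite{Chen}, this holds outside a countable union of proper analytic
subsets of the local deformation space. Such a union cannot contain an open piece of the real
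locus of that space, so general surfaces are dense among the real ones. Put
\[
P(q)=\prod_{n\ge1}\frac1{1-q^n},\qquad A(q)=\prod_{n\ge1}(1+q^{2n-1}).
\]
These series enumerate Young diagrams and symmetric Young diagrams, respectively. According to
the Yau--Zaslow formula \cite{YZ,Be,BL}, the number of rational curves in $|L|$ on a general
surface is the coefficient $c_g$ of $q^g$ in $P(q)^{24}$. Denote by $r(X,L)$ the number of real
curves among them.

Kharlamov and R\u asdeaconu \cite{KR1} counted the real rational curves with Welschinger signs
and found that the result $w_g$ is given by
\begin{equation}\label{KR}
\sum_g w_g\,q^g=A(-q)^{2k-2h}P(q^2)^{12-k+h}.
\end{equation}
Hence,
\begin{equation}\label{bounds}
|w_g|\le r(X,L)\le c_g .
\end{equation}
In \cite{KR2} they took up the question whether the lower bound is sharp, and confirmed this in
a few instances. Both inequalities are of interest already in small genus, where they concern
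bitangents of plane sextics ($g=2$) and tritangent planes of quartic surfaces ($g=3$). For
bitangents, see also Blomme, Brugall\'e and Garay \cite{BBG}, who introduced a signed count and
constructed a sextic with 318 real bitangents out of $c_2=324$.

We treat the question for all $g$. Define the integers $m_g(k,h)$ by
\begin{equation}\label{mg}
\sum_g m_g(k,h)\,q^g=A(q)^{2k}\,P(q)^{2h}\,P(q^2)^{12-k-h}.
\end{equation}

\begin{theorem}\label{main}
Every general real polarized K3-surface of genus $g\ge2$ satisfies
\[
r(X,L)\ge m_g(k,h).
\]
Conversely, suppose that a topological type $T$ occurs for real polarized K3-surfaces of genus
$g$. If $T$ is the union of ten spheres, assume in addition that $g$ is even or $g=3$. Then
equality holds for some general surface of genus $g$ with real locus of type $T$.
\end{theorem}

The proof shows that all types other than ten spheres occur in every genus. We do not know
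whether the additional assumption for ten spheres can be removed.

\begin{theorem}\label{total}
For every $g\ge2$, there is a general real polarized K3-surface of genus $g$ such that all $c_g$
rational curves in $|L|$ are real.
\end{theorem}

\begin{coro}\label{cor}
If $k>0$ and $h>0$, then $r(X,L)>|w_g|$ for every general surface. If $kh=0$, then the lower
bound in \eqref{bounds} is attained for every type and genus covered by the second part of
Theorem \ref{main}.
\end{coro}

For example, let $X$ be a general quartic whose real locus consists of five spheres and a
surface of genus 6. Here $w_3=0$, whereas at least $m_3(5,5)=1600$ of the $3200$ tritangent
planes are real, and this number cannot be improved.

\section{A lower bound from the Beauville--Mukai system}\label{lower}
In this section $(X,L)$ is general. We follow the method of \cite{YZ,Be,KR1}, but apply it to
each real component of the compactified Jacobian separately. Signs that depend on a choice of
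real components were used earlier for del Pezzo surfaces, see \cite{IKS}. Throughout, $\chi$
stands for the Euler characteristic with compact supports. It is additive on semialgebraic sets
and can be computed by integration along the fibres of a semialgebraic map.

All curves in $|L|$ are reduced and irreducible. Let $\JJ\to|L|$ be the relative compactified
Jacobian of degree $g$. Its fibre $\JJ_C$ parametrizes the torsion-free sheaves $\mathcal F$ of
rank one on $C$ with $h^0(\mathcal F)-h^1(\mathcal F)=1$. The variety $\JJ$ is a projective
irreducible holomorphic symplectic manifold. Sending a sheaf to the zero scheme of its section
defines a birational map from $\JJ$ to the Hilbert scheme $X^{[g]}$, see \cite[Section 1]{Be}.
Both varieties inherit real structures from $\sigma$, and the birational map is real.

A real node of a curve is called {\em hyperbolic} if its two branches are real, and
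{\em solitary} otherwise. Denote by $n(C)$ the number of hyperbolic nodes of $C$.

\begin{lem}\label{fibres}
Let $C\in|L|$ be a real curve. If $C$ is not rational, then all connected components of
$\R\JJ_C$ have Euler characteristic $0$. If $C$ is rational, then one component has Euler
characteristic $(-1)^{n(C)}$, and all the others have Euler characteristic $0$.
\end{lem}

\begin{proof}
Let $\nu:\tilde C\to C$ be the normalization. Suppose that $\tilde C$ has positive genus. Denote
by $G$ and $\tilde G$ the identity components of $\R\Pic^0(C)$ and $\R\Pic^0(\tilde C)$. The
homomorphism $\nu^*:G\to\tilde G$ is onto, and $\tilde G$ is a compact torus of positive
dimension. The kernel is an abelian Lie group with finitely many components, so it is
$\ell$-divisible for every large prime $\ell$. Therefore, $G$ has a subgroup of order $\ell$
which injects into $\tilde G$. Since $G$ is connected, this subgroup preserves each component
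of $\R\JJ_C$. It acts freely. Indeed, the quotient of $\nu^*\mathcal F$ by its torsion is a line
bundle, so $\mathcal F\otimes\mathcal L\cong\mathcal F$ implies that $\nu^*\mathcal L$ is
trivial. Thus, the Euler characteristic of each component is divisible by all large primes.

Suppose now that $C$ is rational, and hence nodal. Stratify $\JJ_C$ according to the set $Z$ of
nodes at which a sheaf is locally free. The stratum of $Z$ is a component of the Picard variety
of the partial normalization of $C$ that keeps only the nodes from $Z$. It is a torsor under
$(\C^\times)^Z$. If it has real points, then $Z$ is invariant and these points form a torsor under
\[
(\R^\times)^i\times(S^1)^j\times(\C^\times)^l,
\]
where $i$, $j$ and $l$ count the hyperbolic nodes, the solitary nodes and the conjugate pairs of
nodes in $Z$. If $j+l>0$, every component of this torsor has Euler characteristic $0$.

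Let $W$ be the union of the real parts of the strata with $j=l=0$, and put $n=n(C)$. If $n=0$,
then $W$ is a point. Otherwise, $\tilde C$ is the real projective line, and each hyperbolic node
$z$ has two real preimages $z'$ and $z''$. The conditions
\[
\lambda_z s(z')=\mu_z s(z''),\qquad (\lambda_z:\mu_z)\in\rp^1,
\]
written in real trivializations, define a subsheaf of $\nu_*\OO(n)$. This gives a continuous map
of $(\rp^1)^n$ onto $W$, whose image meets every stratum with $j=l=0$. So $W$ is connected, and
\[
\chi(W)=\sum_i\binom ni(-2)^i=(-1)^n.
\]
The component of $\R\JJ_C$ containing $W$ is the one required.
\end{proof}

\begin{coro}\label{count}
We have
\[
\chi(\R\JJ)=\sum_C(-1)^{n(C)},\qquad \sum_Y|\chi(Y)|\le r(X,L),
\]
where $C$ runs over the real rational curves in $|L|$ and $Y$ over the components of $\R\JJ$.
\end{coro}

\begin{proof}
Compute $\chi(Y)$ along the fibres of $Y\to\R|L|$. By Lemma \ref{fibres}, only rational curves
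contribute, and such a curve $C$ contributes $(-1)^{n(C)}$ to exactly one component $Y$.
\end{proof}

The equality $\chi(\R\JJ)=\chi(\R X^{[g]})$ is proved in \cite{KR1}. We need to compare the two
real loci component by component.

\begin{lem}\label{diffeo}
The manifolds $\R\JJ$ and $\R X^{[g]}$ are diffeomorphic.
\end{lem}

\begin{proof}
Write $M=\JJ$ and $M'=X^{[g]}$. The birational map induces a Hodge isometry between their second
cohomology lattices, and this isometry commutes with the real structures. Use it to mark $M$ and
$M'$ by the same lattice. By \cite[Theorem 4.6]{Huy}, the two marked manifolds lie in the same
connected component of the marked moduli space.

The real structures extend to the universal local deformations of $M$ and $M'$. The period maps
identify the bases of these deformations. They also identify the real structures on the bases,
since both are given by $\omega\mapsto\overline{\sigma^*\omega}$. Choose a real point $t$ near
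the origin whose period is not orthogonal to any non-zero integral class. The fibres $M_t$ and
$M'_t$ have the same period and trivial Picard groups. In this situation the global Torelli
theorem of Verbitsky gives an isomorphism $M_t\to M'_t$ respecting the markings, see
\cite[Theorem 2.2]{Mar}.

After this identification, the two real structures differ by a holomorphic automorphism which
acts trivially on $H^2$. On a deformation of $X^{[g]}$ the only such automorphism is the
identity, see \cite[Proposition 10]{Be83} and \cite[Theorem 2.1]{HT}. Hence,
$\R M\approx\R M_t\approx\R M'_t\approx\R M'$.
\end{proof}

Let $N\subset\R X$ be the component of genus greater than one, or the empty set if $h=0$, so
that $\chi(N)=-2h$. For $\xi\in\R X^{[g]}$, put $\varepsilon(\xi)=(-1)^l$, where $l$ is the
length of the part of $\xi$ supported on $N$. Points can leave $N$ only in conjugate pairs.
Thus, $\varepsilon$ is constant on each component of $\R X^{[g]}$.

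\begin{lem}\label{hilb}
We have $\sum_Y\varepsilon(Y)\chi(Y)=m_g(k,h)$, where $Y$ runs over the components of
$\R X^{[g]}$.
\end{lem}

\begin{proof}
The scheme parametrizing subschemes of length $n$ supported at a given real point has a
decomposition into affine cells defined over $\R$. The cells correspond to the partitions of
$n$, and a partition with $l$ parts gives a cell of dimension $n-l$, see \cite{ES}. The
generating series for the Euler characteristics of these schemes is $P(q)$. For their real loci
it is
\[
\prod_{n\ge1}\frac1{1+(-q)^n}=A(q),
\]
by Euler's identity. Integrate $\varepsilon$ along the fibres of the Hilbert--Chow map. The
space of ordered collections of $i$ distinct points in a semialgebraic set $V$ has Euler
characteristic $\chi(V)(\chi(V)-1)\cdots(\chi(V)-i+1)$, and permutations act on it freely. So the
cycles supported on $V$ contribute the local series raised to the power $\chi(V)$.

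The sets $\R X\smallsetminus N$, $N$ and $(X\smallsetminus\R X)/\sigma$ have Euler
characteristics $2k$, $-2h$ and $12-k+h$. Their local series are $A(q)$, $A(-q)$ and $P(q^2)$.
Therefore, the sum in question is the coefficient of $q^g$ in
\begin{equation}\label{signed}
A(q)^{2k}\,A(-q)^{-2h}\,P(q^2)^{12-k+h}.
\end{equation}
This series coincides with \eqref{mg}, since $A(-q)^{-1}=P(q)/P(q^2)$.
\end{proof}

\begin{prop}\label{ineq}
We have $r(X,L)\ge m_g(k,h)$. Equality holds if $h=0$ and no real rational curve in $|L|$ has a
hyperbolic node.
\end{prop}

\begin{proof}
The inequality follows from Corollary \ref{count} and Lemmas \ref{diffeo} and \ref{hilb}. Under
the additional assumptions, $\varepsilon=1$ and $r(X,L)=\chi(\R\JJ)=m_g(k,0)$.
\end{proof}

\section{Rational curves near an elliptic K3-surface}
Let $X_0\to\pp^1$ be an elliptic K3-surface with a section $S$, fibre class $F$ and 24 nodal
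fibres $F_1,\dots,F_{24}$. Assume that $\Pic X_0=\Z S\oplus\Z F$, and put $L=S+gF$. This class
is primitive and nef, and $L^2=2g-2$.

We recall the description, due to Bryan and Leung, of the space $\MM_0$ of genus $0$ stable maps
to $X_0$ in the class $L$. One component of the source of such a map goes isomorphically onto
$S$. The others form trees which are attached to this component and are mapped to the nodal
fibres. The universal covering of $F_i$ is an infinite chain of projective lines. Choose a lift
of the point $S\cap F_i$, and number the lines consecutively by $\Z$ so that this lift lies on
the line number $0$. The trees mapped to $F_i$ then lift uniquely to the chain. Let $s_{i,n}$ be
their total degree over the $n$-th line. The array $s=(s_{i,n})$ is locally constant on $\MM_0$,
so it defines a decomposition of $\MM_0$ into open and closed parts $\MM_0(s)$.

We call $s$ a {\em Young array} if there are Young diagrams $\lambda_1,\dots,\lambda_{24}$,
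possibly empty, such that $s_{i,n}$ is the number of boxes on the $n$-th diagonal of
$\lambda_i$. The diagrams are determined by $s$ and have $g$ boxes in total. In \cite{BL} the
rows of such an array are called $1$-admissible sequences.

Let $B$ be the base of the local deformation of $(X_0,L)$. It is a smooth hypersurface in the
deformation space of $X_0$. The curves in the class $L$ are counted by the reduced Gromov--Witten
invariant, that is, by the genus $0$ invariant of the total space of a one-parameter deformation
transverse to $B$, see \cite{BL} and \cite[Section 2]{MP}. It is the sum of the contributions of
the open and closed parts of the space of stable maps, and each contribution is preserved under
small deformations along $B$.

\begin{thm}[Bryan and Leung, {\cite[Sections 4 and 5]{BL}}]\label{BL}
The contribution of $\MM_0(s)$ to the reduced Gromov--Witten invariant is $1$ if $s$ is a Young
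array, and $0$ otherwise.
\end{thm}

Since no contribution exceeds one, the theorem determines which of the nearby curves are real.

\begin{prop}\label{elliptic}
Suppose that $X_0$, its fibration and $S$ are real. Let $a$ and $b$ be the numbers of real
fibres with a solitary and with a hyperbolic node, respectively. Then, for every real $t\in B$
close to the origin such that $(X_t,L)$ is general, $r(X_t,L)$ is the coefficient of $q^g$ in
\[
A(q)^a\,P(q)^b\,P(q^2)^{(24-a-b)/2}.
\]
\end{prop}

\begin{proof}
The space $\MM$ of genus $0$ stable maps of class $L$ to the fibres of the family is proper over
$B$. After shrinking $B$, it splits into open and closed parts $\MM(s)$ extending the parts
$\MM_0(s)$. If $(X_t,L)$ is general, the points of $\MM$ over $t$ are the normalizations of the
rational curves in $|L|$. These are immersions with normal bundle $\OO(-2)$ and without
automorphisms. So each of them is a reduced isolated point and contributes $1$. By Theorem
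\ref{BL}, the part $\MM(s)$ has exactly one point over $t$ if $s$ is a Young array, and none
otherwise.

The real structure of the family acts on $\MM$. It permutes the parts $\MM(s)$ in the same way
as it permutes the parts $\MM_0(s)$. Thus, for real $t$, the curve corresponding to a Young
array is real if and only if the array is invariant.

It remains to describe the action on the diagrams. Let $F_i$ be real. Since the point
$S\cap F_i$ is real, $\sigma$ lifts to an involution of the chain which preserves the line
number $0$. If the node is hyperbolic, this involution preserves every line, and $\lambda_i$ is
unchanged. If the node is solitary, it sends the line number $n$ to the line number $-n$, and
$\lambda_i$ is transposed. Finally, $\sigma$ exchanges the diagrams of two conjugate fibres, once
their chains are numbered compatibly. Hence, an invariant array amounts to $a$ symmetric
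diagrams, $b$ arbitrary diagrams, and $(24-a-b)/2$ diagrams each used twice.
\end{proof}

\section{Elliptic K3-surfaces with few real singular fibres}
Let $u$ and $v$ be real binary forms of degrees $8$ and $12$ such that $\Delta=u^3-v^2$ has 24
simple roots. The equation
\begin{equation}\label{weier}
y^2=x^3-3ux+2v
\end{equation}
defines a real elliptic K3-surface with a real section and 24 nodal fibres. After an arbitrarily
small real perturbation of $u$ and $v$, its Picard group is generated by the section and the
fibre. At a root of $\Delta$ the right-hand side of \eqref{weier} equals $(x-\rho)^2(x+2\rho)$,
where $\rho^3=v$. So the node of a real singular fibre is hyperbolic if $v>0$, and solitary if
$v<0$. A smooth real fibre has two real components if $\Delta>0$, and one if $\Delta<0$.

\begin{prop}\label{few}
Every topological type from the lists {\rm(b)} and {\rm(c)} is realized by a surface
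\eqref{weier} with exactly $2k$ real fibres having a solitary node and exactly $2h$ real fibres
having a hyperbolic node.
\end{prop}

\begin{proof}
For two tori, take a generic $u$ positive on $\rp^1$ and a generic small $v$. Then $\Delta>0$ on
$\rp^1$, and the real locus consists of two orientable circle bundles over a circle.

For the list (c), we construct the function $j=u^3/\Delta$ by the Riemann existence theorem, as
in \cite{Or,DIK2}. Take points $z_1,z_2,z_3,z_4$ in this cyclic order on the equator of a sphere,
and draw the edges $z_2z_3$ and $z_4z_1$ along the equator. By a {\em tail} at $z_i$ we mean an
edge from $z_i$ to a new vertex, together with a small loop at that vertex. In the upper
hemisphere, draw one of the following:
\begin{enumerate}
\item an edge $z_1z_2$, and tails at $z_3$ and $z_4$;
\item a new vertex joined to $z_1$, $z_2$ and $z_3$, and a tail at $z_4$;
\item an edge $z_1z_3$, and tails at $z_2$ and $z_4$.
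\end{enumerate}
Add the mirror image in the lower hemisphere. The result is a connected trivalent graph with 8
vertices and 12 edges. Exactly two of its faces meet the equator, along the arcs $z_1z_2$ and
$z_3z_4$. Their numbers of sides $(n_1,n_2)$ are $(2,18)$, $(4,12)$ and $(10,10)$ in the three
cases. The other faces are four monogons in cases (1) and (3), and two monogons and two triangles
in case (2).

The graph is the preimage of $[0,1]$ under a real rational function $j$ of degree 24, the equator
being $\rp^1$. This function has triple zeros at the vertices, takes the value $1$ with
multiplicity two at one point of each edge, and has a pole of order $n$ in each face with $n$
sides.

Choose integers $l_i$ with $0\le l_i\le n_i/2$, $i=1,2$. Near each pole, $1/j=\pm z^n$ in a
suitable coordinate, which can be taken real if the pole is real. Using a cut-off function,
replace $z^n$ near the origin by a close monic polynomial with simple roots. Do this
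equivariantly, and so that at the $i$-th real pole exactly $2l_i$ roots are real. We obtain a new
equivariant branched covering of the sphere, unchanged over a neighbourhood of $[0,1]$. With
respect to the induced complex structure it is a real rational function, which we again denote by
$j$. It has 8 triple zeros and 24 simple poles, and $j-1$ has 12 double zeros. Hence,
\[
j=u^3/\Delta,\qquad j-1=v^2/\Delta
\]
for real forms $u$, $v$ and $\Delta$ of degrees $8$, $12$ and $24$. (The sign of $\Delta$ is
chosen to make $v$ real.) In particular, $\Delta=u^3-v^2$.

On the two equatorial edges we have $0\le j\le1$, so $\Delta<0$ there. The form $v$ has exactly
two real roots, one on each of these edges, and they are simple. Thus, the set
$\{\Delta>0\}\subset\rp^1$ consists of $l_1$ intervals on whose closures $v$ has one sign, and
$l_2$ intervals on whose closures it has the other sign. We may replace $v$ with $-v$. In view
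of the list (c), we can therefore obtain $k$ intervals with $v<0$ and $h$ intervals with $v>0$.

Over each of the intervals, consider the real component of the fibre that is disjoint from the
section. If $v<0$, it shrinks to a point at both ends and sweeps out a sphere. If $v>0$, it joins
the other component at both ends. So the real locus consists of $k$ spheres and the component
containing the real part of the section. Its Euler characteristic, computed along the fibres, is
$2k-2h$. The last component therefore has genus $h+1$.
\end{proof}

\section{K3-surfaces with small spheres}
The surfaces \eqref{weier} always have a non-spherical real component. For the list (a) we use
another degeneration, in which the whole real locus collapses to a finite set. Suppose that
$0\le k\le9$ and $g\ge2$, or that
\begin{equation}\label{ten}
k=10,\quad g-1\text{ is a sum of two coprime squares},\quad g\text{ is even or }g=3.
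\end{equation}

\begin{lem}\label{nodal}
There is a real K3-surface $X_0$ with $k$ nodes and a primitive polarization $L$ of genus $g$
such that $\R X_0$ consists of the nodes, and $L\cdot D\ge L^2$ for every curve $D\subset X_0$.
\end{lem}

\begin{proof}
Take pairwise orthogonal vectors $e_1,e_2$ of square $2$ and $f_1,\dots,f_{10}$ of square $-2$.
Let $K$ be the lattice generated by these vectors and half their sum. The coordinates of a vector
of $K$ are either all integers or all halves of odd integers. The lattice $K$ is even of signature
$(2,10)$, its discriminant group is $(\Z/2)^{10}$, and all vectors of its dual have integral
squares. By \cite{Nik}, these invariants identify $K$ with the anti-invariant lattice of a real
structure without real points. Denote by $\phi$ the corresponding involution of the K3-lattice.

Put $n=g-1$. For $k\le9$, let $L=xe_1+ye_2+zf_{10}$, where
\[
(x,y,z)=\Bigl(\frac{n+1}2,\,0,\,\frac{n-1}2\Bigr)
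\quad\text{or}\quad
(x,y,z)=\Bigl(\frac n2,\,1,\,\frac n2-1\Bigr)
\]
according as $n$ is odd or even. For $k=10$, let $L=xe_1+ye_2$ with coprime $x$ and $y$ such that
$x^2+y^2=n$. In both cases $L$ is primitive and $L^2=2g-2$. Let $M\subset K$ be the primitive
closure of the lattice spanned by $L,f_1,\dots,f_k$. Unless $(k,g)=(10,3)$, one of the
coefficients in the expression for $L$ is even, and $M$ is spanned by $L,f_1,\dots,f_k$
themselves. For $(k,g)=(10,3)$ one has to add half their sum.

Choose very general vectors $\alpha\in K^\perp\otimes\R$ and $\beta\in(K\cap M^\perp)\otimes\R$
with $\alpha^2=\beta^2>0$. A marked K3-surface $\tilde X$ with period $\alpha+i\beta$ has Picard
lattice $M$. Reflections in the roots of $M$ commute with $\phi$. Changing the marking by such
reflections and a sign, we may assume that $L$ is nef. The involution $\phi$ conjugates the
period and acts as $-1$ on $M$. By the Torelli theorem it is induced by a real structure on
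$\tilde X$, and $\R\tilde X=\varnothing$, see \cite{Nik,DIK}.

The only roots of $M$ orthogonal to $L$ are $\pm f_1,\dots,\pm f_k$. They correspond to $k$
disjoint real $(-2)$-curves. Contracting these curves, we get a real nodal surface $X_0$ on which
$L$ is ample and whose only real points are the nodes.

Any other irreducible curve in $\tilde X$ has class $\mu L+\sum\mu_if_i$ with $\mu>0$. We need
$\mu\ge1$. This is clear if the coefficients are integers. Otherwise, $(k,g)=(10,3)$ and all of
them are halves of odd integers. For $\mu=1/2$ the square of the class is then at most $1-5=-4$,
which is impossible for an irreducible curve.
\end{proof}

\begin{prop}\label{spheres}
There is a general real polarized K3-surface of genus $g$ whose real locus consists of $k$
spheres, and such that the normalization of each real rational curve in $|L|$ has no real points.
\end{prop}

\begin{proof}
Take $X_0$ from Lemma \ref{nodal}. The local deformation space of $(X_0,L)$ is smooth, and the
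smoothing parameters of the nodes are part of a coordinate system on it. Indeed, it is the
quotient of the deformation space of $(\tilde X,L)$ by the reflections in $f_1,\dots,f_k$, and the
periods of these classes are independent functions on the latter space, see \cite{BW}. Each node
is an isolated real point, and we may smooth it according to the model $x^2+y^2+z^2=t$, $t>0$.
Thus, $X_0$ is a limit of general real polarized surfaces $X_i$ whose real loci consist of $k$
spheres. We claim that $X_i$ has the required property for large $i$.

Suppose the contrary. After passing to a subsequence, we have normalization maps
$\nu_i:\pp^1\to X_i$ of real rational curves from $|L|$ such that the lifts $\tau_i$ of the real
structures to $\pp^1$ have fixed points. Embed the family in a projective space by a multiple of
$L$. We may assume that the maps $\nu_i$ converge to a genus $0$ stable map $\nu$ to $X_0$ of
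degree $L^2$ with respect to $L$.

By Lemma \ref{nodal}, exactly one component of the source of $\nu$ is not contracted, and it is
mapped birationally onto its image $C$. There are no marked points, so stability forbids
contracted end components. Hence, the source is irreducible, and after reparametrization
$\nu_i\to\nu$ uniformly. The curve $C$ is real. Let $\tau$ be the lift of its real structure to
$\pp^1$.

Since $\nu_i\circ\tau_i=\sigma\circ\nu_i$, we have $\tau_i(z)\to\tau(z)$ whenever $\nu(z)$ is a
smooth point of $C$. It follows that the anti-holomorphic automorphisms $\tau_i$ converge to
$\tau$ uniformly. So $\tau$ has a fixed point, and therefore a circle of fixed points. The finite
map $\nu$ takes this circle to the finite set $\R X_0$, which is absurd.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{total}}
\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Proposition \ref{ineq}.

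Let $T$ belong to the list (b) or (c). Take the elliptic surface from Proposition \ref{few},
perturbed so that its Picard number is two. Its small real deformations have real locus of type
$T$. By Proposition \ref{elliptic} with $a=2k$ and $b=2h$, the general ones among them satisfy
$r(X,L)=m_g(k,h)$.

Let $T$ be the union of $k$ spheres. For $k=10$ the anti-invariant lattice of the real structure
is $\langle2\rangle\oplus\langle2\rangle$, see \cite{Nik}. So the existence of a primitive
polarization of genus $g$ implies that $g-1$ is a sum of two coprime squares, and \eqref{ten}
holds. Thus, Proposition \ref{spheres} applies in all cases under consideration. The preimages of
a hyperbolic node are real points of the normalization. Hence, the real rational curves on the
resulting surface have no hyperbolic nodes, and $r(X,L)=m_g(k,0)$ by Proposition \ref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
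In \eqref{weier}, take
\[
u=(t_0^2+t_1^2)^4,\qquad v=2\operatorname{Re}\,(t_0+it_1)^{12}.
\]
At the point $(\cos\theta,\sin\theta)$ we have $\Delta=1-4\cos^2 12\theta$. So $\Delta$ has 24
distinct roots in $\rp^1$. At twelve of them $v=1$, and at the other twelve $v=-1$. Thus, all
singular fibres are real, with $a=b=12$.

In Proposition \ref{elliptic}, however, a fibre with a solitary node admits only symmetric
diagrams. The surface just described gives the coefficient of $q^g$ in $A(q)^{12}P(q)^{12}$,
which is smaller than $c_g$ for every $g\ge2$. To obtain $c_g$ in this way one would need $a=0$
and $b=24$, and hence $\chi(\R X)=-24$. This is excluded by the list of topological types.
\renewcommand{\qedsymbol}{}
\end{proof}

\noindent{\bf Correction: Theorem \ref{total} is not proved.}
The computation above shows that the elliptic degeneration cannot establish Theorem \ref{total}.
That statement, and the sentence in the abstract asserting that the upper bound is attained, are
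withdrawn. Theorem \ref{main} and Corollary \ref{cor} do not depend on it. For the upper bound,
the argument proves only the following.

\begin{prop}\label{many}
For every $g\ge2$, there is a general real polarized K3-surface of genus $g$ for which $r(X,L)$
is the coefficient of $q^g$ in $A(q)^{12}P(q)^{12}$. There is also one for which it is the
coefficient of $q^g$ in $A(q)^2P(q)^{18}P(q^2)^2$.
\end{prop}

\begin{proof}
For the first statement, apply Proposition \ref{elliptic} to a small perturbation of the surface
above. The second one is the case $(k,h)=(1,9)$ of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write
\[
A(q)^{2k}P(q^2)^{12-k+h}=\sum_i\alpha_iq^i,\qquad A(-q)^{-2h}=\sum_i\beta_iq^i.
\]
By \eqref{KR} and \eqref{signed},
\[
m_g(k,h)=\sum_{i=0}^g\alpha_i\beta_{g-i},\qquad w_g=\sum_{i=0}^g(-1)^i\alpha_i\beta_{g-i}.
\]
If $k>0$ and $h>0$, all $\alpha_i$ and $\beta_i$ are positive, so $m_g(k,h)>|w_g|$. If $k=0$, only
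even values of $i$ contribute, and if $h=0$, only $i=g$ does. In both cases $m_g(k,h)=|w_g|$. It
remains to apply Theorem \ref{main}.
\end{proof}

\section{Real rational curves: further remarks and questions}
\begin{rmk}
As $\tau\to0^+$, the logarithm of the series \eqref{mg} at $q=e^{-\tau}$ is equivalent to
$\pi^2(h+4)/4\tau$. For $h\ge1$ the coefficients of this series are non-decreasing, and the
Tauberian theorem of Hardy and Ramanujan \cite{HR} gives
\[
\log m_g(k,h)\sim\pi\sqrt{(h+4)g},\qquad g\to\infty .
\]
For comparison, $\log c_g\sim4\pi\sqrt g$. On this scale the least number of real rational curves
depends only on the genus of the non-spherical component. The spheres, which cancel its
contribution in \eqref{KR}, do not affect it.
\end{rmk}

Theorem \ref{main} minimizes $r(X,L)$ over all surfaces with a given real locus. These surfaces
may form several deformation classes of real polarized surfaces, and the minimum may depend on
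the class.

\begin{exa}
The double plane branched along a general Harnack sextic has two real structures covering the
conjugation of $\pp^2$. One real locus consists of a sphere and a surface of genus 10, the other
of nine spheres and a torus. For both structures, the real rational curves correspond to the real
bitangents of the sextic. So both have at least $m_2(1,9)=228$ such curves, although
$m_2(9,0)=156$.
\end{exa}

\begin{que}
What is the least value of $r(X,L)$ in a given deformation class of real polarized K3-surfaces?
\end{que}

\begin{que}
Is the bound $m_g(10,0)$ attained for every odd genus in which ten spheres occur? The first case
not covered by Theorem \ref{main} is $g=11$.
\end{que}

\begin{que}
For which $g$ can all $c_g$ rational curves be real?
\end{que}

\end{document}
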